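\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem*{theorem}{Theorem}

\title[Two saddle-node bifurcations on invariant circles]{Two coupled saddle-node bifurcations on invariant circles:\\ a short proof for the mutualistic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Baesens and MacKay found the structure of the bifurcation diagram for two weakly coupled systems, each with a saddle-node on an invariant circle (SNIC), when the two coupling coefficients have the same sign. We give a short proof of their result. It uses the fact that the flow is cooperative in a box of fixed size, one monotone circle map, and one differential inequality obtained by averaging over a spike. For coupling of size $\delta$, the proof also lowers their thresholds $\delta^{4/3}$ for persistence of invariant circles and $\delta^2(\log 1/\delta)^4$ for the ``basic tartan'' phase portrait to a multiple of $\delta^2$. For the basic tartan this order is optimal.
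\end{abstract}
\maketitle
\noindent{\bf Keywords}: saddle-node on invariant circle; cooperative system; Cherry flow; averaging.\\
\noindent{\bf MSC}: 37E35, 37E45, 37Gxx

\section{Introduction}

In a saddle-node on an invariant circle (SNIC) bifurcation, two equilibria on a circle collide and leave a periodic orbit behind. It is the standard model for the onset of spiking in a class I neuron \cite{HI}.

Baesens and MacKay \cite{BM} studied two such systems under a general coupling of small size $\delta$. They singled out two coefficients $\delta_1,\delta_2$ and determined the structure that the bifurcation diagram must have in the \emph{mutualistic} case $\delta_1\delta_2>0$. Their argument splits the parameter plane along a triangle, and the torus along a box that shrinks with $\delta$. It combines nullcline estimates, normal hyperbolicity, a transit map with a term-by-term error analysis, and a contraction argument for the separatrices. Ashwin, Postlethwaite and Sieber \cite{APS} have since analysed the local quadratic model for both signs of $\delta_1\delta_2$, but not the flow on the torus. We know of no other proof of the global result.

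The purpose of this paper is to derive that result from three observations.
\begin{enumerate}
\item The flow is cooperative in a box whose size does not depend on $\delta$. This determines the local connections between equilibria without any estimates.
\item One closed curve is transverse for all parameter values. Outside the region with four equilibria, its return map is continuous and monotone.
\item After a shear $y=x_1-\gamma(x_2)$, the first unit is bounded on the whole torus by an \emph{uncoupled} saddle-node equation. This inequality, \eqref{eq:key} below, takes the place of the transit map and its corrections.
\end{enumerate}
The tools are classical. Eventual monotonicity in planar cooperative systems can be found in Hirsch \cite{H}, and the study of Cherry flows through circle maps with a flat interval in Boyd \cite{B}. The shear is an averaging transformation. The idea that a spike gives the other unit a kick of order $\delta$ underlies the pulse-coupled models of \cite{HI}, and the cancellation of logarithms between the two halves of a spike is known for quadratic integrate-and-fire neurons \cite{PDRDM}.

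There is no displayed theorem in \cite{BM}, so we collect the conclusions on the mutualistic case as a theorem in Section~\ref{sec:statement}. The most detailed figures of \cite{BM} show a simplest possibility. They are drawn by inserting generic local unfoldings, mostly from \cite{BGKM}, and supposing that these extend without further bifurcations. That supposition is not proved there or here, and is not part of the theorem.

We use the terminology of \cite{BGKM,BM}. A \emph{Poincar\'e flow} on the torus has a closed transversal that every orbit crosses in both directions of time. A \emph{Cherry flow} has a non-contractible closed transversal whose return map is defined outside some gaps and becomes continuous when given a constant value on each gap. In both cases the unbounded orbits on the universal cover share an asymptotic direction, counted in revolutions and called the \emph{homology direction}. The \emph{type} of a closed curve is its pair of numbers of revolutions. We write \emph{sne} for a saddle-node equilibrium and \emph{snp} for a periodic orbit with multiplier $1$. By a \emph{periodic attractor} we mean a trapping annulus in which every orbit tends to a periodic orbit. If the periodic orbits are isolated, as they generically are, it contains an asymptotically stable one. A \emph{cantorus} is an invariant set that meets the transversal in a Cantor set, on which the return map is semiconjugate to an irrational rotation.

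\section{Product system}

We keep the standing assumptions of \cite{BM}. The uncoupled units are $C^5$ vector fields on circles of lengths $L_j$,
$$\dot x_j=v_j(x_j,\mu_j)=\mu_j+u_j,\qquad u_j=x_j^2+O(x_j^3),\qquad j=1,2,$$
with $u_j>0$ away from $x_j=0$ and $\partial v_j/\partial\mu_j>0$ for small $\mu_j$. As observed there, the last condition is only a choice of coordinate. Indeed a change $x\mapsto x+\mu h(x)$, with $h=0$ near $0$, adds $v^2(h/v)'$ to $\partial_\mu v$ at $\mu=0$, and the sum can be made positive because $\oint v^{-2}\partial_\mu v\,dx=+\infty$.

We work on the universal cover, where a subscript $mn$ denotes translation by $(mL_1,nL_2)$. For $\mu_1,\mu_2<0$ the product system has four equilibria near the origin: a sink $p$, a source $r$, a saddle $s$ at the lower right and a saddle $t$ at the upper left. Each saddle has a stable branch coming from $r$ and an unstable branch going to $p$. The other stable and unstable branches are called $A$ and $B$ for $s$, and $C$ and $D$ for $t$. They connect as follows:
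\begin{equation}\label{eq:tartan}
B\to p_{10},\qquad D\to p_{01},\qquad r\to C_{10},\qquad r\to A_{01}.
\end{equation}
All other orbits run from the source to the sink. This phase portrait is the \emph{basic tartan}.

\section{Effect of weak coupling}

\subsection{Normalisation and statement of the result}\label{sec:statement}

The invariant torus survives weak coupling \cite{F}. On it we have
$$\dot x_j=V_j(x,\mu)=v_j(x_j,\mu_j)+g_j(x,\mu),$$
with $g$ of size $\delta$ in $C^5$. Write $V_{ij}=\partial V_i/\partial x_j$. Following \cite{BM}, move the origin to the nearby point where $V_{11}=V_{22}=0$, and use the value of $V$ there as the parameter. Both changes are within $O(\delta)$ of the identity. After multiplying $\delta$ by a constant we therefore have
$$\|g\|_{C^3}\le\delta,\qquad g(0,\mu)=0,\qquad V_{11}(0,\mu)=V_{22}(0,\mu)=0 .$$
The coupling coefficients are $\delta_1=V_{12}(0,0)$ and $\delta_2=V_{21}(0,0)$. As in \cite{BM} they are assumed comparable to $\delta$, say $|\delta_j|\ge\kappa\delta$ with $\kappa>0$ fixed. Reversing time and both coordinates changes the sign of both $\delta_j$. So the \emph{mutually inhibitory} case $\delta_1,\delta_2<0$ is the time reverse of the \emph{mutually excitatory} case $\delta_1,\delta_2>0$, and it is enough to treat the latter.

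We use the maximum norm and put $R=|\mu|^{1/2}$. A family is \emph{symmetric} if it is unchanged by exchanging the indices $1$ and $2$ in both $x$ and $\mu$.

\begin{theorem}
Given $v_1,v_2,\kappa$, there are $K,\eps>0$ such that the following holds in the square $|\mu|<\eps$ whenever $\delta>0$ is small enough and $\delta_1,\delta_2\ge\kappa\delta$.
\begin{enumerate}
\item[(a)] Degenerate equilibria occur on two disjoint curves. Up to a factor close to $1$ in each term, they are
\begin{equation}\label{eq:sne}
-\mu_1=\frac{\delta_2^2}{4\tau^2}+\frac{\delta_1^2\tau}{2},\qquad
-\mu_2=\frac{\delta_1^2\tau^2}{4}+\frac{\delta_2^2}{2\tau},
\end{equation}
with $\tau<0$ (the \emph{outer} sne curve) and $\tau>0$ (the \emph{cusped} sne curve). All are elementary saddle-nodes, except for one cusp at $\mu=-\frac34(\delta_1^{4/3}\delta_2^{2/3},\delta_1^{2/3}\delta_2^{4/3})+O(\delta^3)$. The curves bound three regions: $\Omega_0$ with no equilibria, $\Omega_2$ with a sink and a saddle, and $\Omega_4$ with a sink, a source and two saddles, connected locally as in the product system. All eigenvalues are real, so there is no Hopf bifurcation.

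\item[(b)] The flow is a Poincar\'e flow in $\Omega_0$ and a Cherry flow in $\Omega_2$. Its homology direction is that of $(1-\rho,\rho)$, where $\rho$ is continuous, also across the outer curve, and has range $[0,1]$ in each region. Along each line $\mu_1+\mu_2=\mathrm{const}\ge K\delta$, it is non-decreasing in $\mu_2$.

\item[(c)] If $\mu_1<-K\delta R$ and $\mu$ is off the sne curves, there are two invariant circles of type $(0,1)$, one in an attracting and one in a repelling annulus. In $\Omega_0$ both are periodic orbits. In $\Omega_2$ the first consists of the sink and the unstable manifold of the saddle, and the second is periodic. In both regions $\rho=1$. The same holds for $\mu_2<-K\delta R$, with type $(1,0)$ and $\rho=0$.

\item[(d)] The phase portrait is a basic tartan for all $\mu\in\Omega_4$ with $|\mu|\ge K^2\delta^2$.

\item[(e)] Every path in $\Omega_4$ from the cusp to the set in {\rm(d)} meets a heteroclinic connection $D\to A_{01}$ or $B\to C_{10}$. For a symmetric family, and for all families close enough to it, every such path meets both. For a symmetric family they occur together at a point with $\mu_1=\mu_2$ (a \emph{$T$ point}), where both saddles have positive trace.

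\item[(f)] Take any path in $\Omega_2$ joining the two sets in {\rm(c)}, and any rational in $(0,1)$. The path meets two homoclinic connections of the corresponding type, one through each stable branch. If the saddle has negative trace along the path, as it does near the outer curve, the path also meets two snp of that type. Each of these borders an open set of parameters where a periodic attractor of that type coexists with the sink. For the types $(1,0)$ and $(0,1)$ the same holds with one connection and one snp.

\item[(g)] If $\rho$ is irrational, the flow is quasiperiodic on the whole torus in $\Omega_0$ and has a repelling cantorus in $\Omega_2$.
\end{enumerate}
\end{theorem}

A region in which the circles of (c) are $C^1$ is given in the Appendix. It is not needed for the theorem.

\subsection{A box and a section}\label{sec:box}

Constants implied by $O(\cdot)$ and $\asymp$ depend only on $v_1,v_2,\kappa$. We choose $\eta$ small, then $K$ large, then $\eps$ small, and finally $\delta$ small. In the box $Q=\{|x|\le\eta\}$, Taylor's theorem gives
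\begin{equation}\label{eq:box}
\begin{gathered}
V_1=\mu_1+(1+O(\eta))\,x_1^2+(1+O(\eta))\,\delta_1x_2,\\
V_{11}=(2+O(\eta))\,x_1+O(\delta),\qquad V_{12}=(1+O(\eta))\,\delta_1>0,
\end{gathered}
\end{equation}
and likewise for $V_2$. Since $V_{12}V_{21}>0$, the eigenvalues of $DV$ are real and distinct in $Q$, and they lie on either side of $V_{11}$. So the eigenvector of the larger one has positive slope and the other has negative slope.

For $|x_j|\le L_j/2$ we have $u_j\asymp x_j^2$ and $g=O(\delta|x|)$. Hence every equilibrium has $|x|=O(R+\delta)$. If $R\ge K\delta$ and there is an equilibrium, it follows that
\begin{equation}\label{eq:apriori}
|x|=O(R),\qquad \max_j\mu_j\le O(\delta R),\qquad\text{and so}\quad \min_j\mu_j=-R^2 .
\end{equation}

Where $|x_j|\ge\eta$ modulo $L_j$, the component $V_j$ exceeds a positive multiple of $\eta^2$, and everywhere $V_j\ge-\eps-\delta$. Thus the lines $x_j\in\pm\eta+L_j\Z$ are crossed only in the positive direction, and $\ell=x_1/L_1+x_2/L_2$ increases at a definite rate outside the translates of $Q$. Let
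$$\Sigma_0=\{\ell=-\tfrac12\},\qquad \Sigma_1=\{\ell=\tfrac12\}.$$
These lines project to the same closed transversal. We call the region between them \emph{the strip}. Within the strip an orbit visits at most one translate of $Q$, for a single interval of time. It can enter the box only through the left or bottom side and leave only through the right or top side.

On both lines we use the coordinate $z=x_2/L_2$, which increases towards the upper left. A branch of a saddle and the value of $z$ at which it meets $\Sigma_0$ or $\Sigma_1$ get the same letter. So $C_{10}$ meets $\Sigma_1$ at $C$, and $A_{01}$ meets it at $A+1$.

\subsection{Averaging over a spike}

Let $R\ge K\delta$, and define periodic functions of $x_2$ by
$$w=u_2+R^2,\qquad \psi=(w/R^2)^{1/4}\ge1,\qquad G=g_1(0,x_2,\mu).$$
Since $w\asymp x_2^2+R^2$ for $|x_2|\le L_2/2$,
\begin{equation}\label{eq:int}
\oint\frac{dx_2}{w}\asymp\oint\frac{\psi\,dx_2}{w}\asymp\frac1R .
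\end{equation}
Define $\gamma(x_2)$ by $\gamma(0)=0$ and
$$w\gamma'=G+\delta R\,(\psi-b),$$
with the constant $b$ chosen to make $\gamma$ periodic. We claim that $y=x_1-\gamma(x_2)$ satisfies
\begin{equation}\label{eq:key}
-k\,(y^2+\delta R\psi)\ \le\ \dot y-\mu_1\ \le\ k\,(y^2+\delta R)
\end{equation}
everywhere, for a constant $k$ independent of $K$.

To see this, note that $G=\frac12G'(0)\,w'+O(\delta w)$, so that
$$\int_0^{x_2}\frac Gw=2G'(0)\log\psi+O(\delta).$$
The logarithm contributes nothing over a full period, so $b=O(1)$ by \eqref{eq:int}. Using $(\log\psi)^2\le\psi$ and $R\psi\le\sqrt w$, we obtain
\begin{equation}\label{eq:gamma}
\gamma^2=O(\delta^2\psi),\qquad \gamma'=O(\delta/\sqrt w).
\end{equation}
Now $V_1=\mu_1+G+O(x_1^2+\delta^2)$ and $V_2=w+O(R^2+\delta|x_1|+\delta\sqrt w)$. Therefore
$$\dot y=V_1-\gamma'V_2=\mu_1-\delta R\psi+O(x_1^2+\delta R).$$
Finally $x_1^2\le2y^2+O(\delta^2\psi)$. In the upper bound, the term $-\delta R\psi$ absorbs $O(\delta^2\psi)$ because $R\ge K\delta$. This proves \eqref{eq:key}.

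We take $K\ge2k$. By \eqref{eq:gamma}, $\gamma^2=O(\delta^{3/2})$ everywhere, $y=x_1+O(\delta)$ where $x_2=O(R)$ modulo $L_2$, and $y$ is a decreasing function of $z$ on $\Sigma_1$.

\section{The mutualistic case}

\subsection{Equilibria}\label{sec:equilibria}

For $x\in Q$ the equation $V(x,\mu)=0$ has a unique small solution $\mu=-P(x)$. Without coupling, $P_j=x_j^2+O(x_j^3)$ depends on $x_j$ alone. The coupling changes $P$ by $O(\delta)$ in $C^3$, with $P(0)=0$ and $DP(0)=DV(0,0)$. So $P$ satisfies \eqref{eq:box} with $\mu=0$. At an equilibrium, $DP$ and $DV$ have the same kernel.

We parametrise the sne curves by their slope. The matrix $DP=(P_{ij})$ is singular exactly when its second row is $\tau$ times its first for some $\tau\ne0$, that is, when
$$e(x,\tau):=(P_{11}-P_{21}/\tau,\ P_{22}-\tau P_{12})=0 .$$
Put $\alpha=\delta_2/\tau$ and $\beta=\delta_1\tau$, so that $\alpha\beta\asymp\delta^2$. At a solution these equal $P_{11}$ and $P_{22}$ up to factors $1+O(\eta)$. The equilibria for $|\mu|<\eps$ have $|x|\le\eta/4$, so we need only consider $|\alpha|,|\beta|\le\eta$. In that range
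$$e(0,\tau)=-(\alpha,\beta),\qquad
D_xe=\begin{pmatrix}2+O(\eta)&O(\delta+|\alpha|)\\ O(\delta+|\beta|)&2+O(\eta)\end{pmatrix}.$$
Hence $x\mapsto x-e/2$ is a contraction of $Q$, and there is exactly one solution $x(\tau)$. By the mean value theorem and implicit differentiation, both $2x_1$ and $-2\tau x_1'$ are $\alpha+O(\eta|\alpha|+\delta|\beta|)$, and both $2x_2$ and $2\tau x_2'$ are $\beta+O(\eta|\beta|+\delta|\alpha|)$. With $N=\alpha^2+\delta|\beta|$, it follows that along $x(\tau)$
\begin{equation}\label{eq:fold}
P_1=\frac{\alpha^2}4+\frac{\delta_1\beta}2+O(\eta N),\qquad
2\tau\frac{dP_1}{d\tau}=\delta_1\beta-\alpha^2+O(\eta N),\qquad
\frac{dP_2}{d\tau}=\tau\frac{dP_1}{d\tau}.
\end{equation}
The first formula and its analogue for $P_2$ give \eqref{eq:sne}, and show that both curves leave the square at both ends.

For $\tau<0$ we have $\beta<0$, so $dP_1/d\tau\ne0$ and the outer curve is a decreasing graph. For $\tau>0$, $dP_1/d\tau$ can vanish only where $\tau\asymp1$, and there $x=O(\delta)$. On bounded sets, $\delta^{-2}P(\delta X)$ is within $O(\delta)$ in $C^3$ of the map $(X_1^2+\delta_1X_2/\delta,\ X_2^2+\delta_2X_1/\delta)$, for which \eqref{eq:sne} is exact. So for $\tau\asymp1$ the error in \eqref{eq:sne} is $O(\delta^3)$ in $C^2$, and $P_1$ is strictly convex in $\tau$. It has a single critical point, a non-degenerate minimum at $\tau_c=(\delta_2/\delta_1)^{2/3}+O(\delta)$. This gives the position of the cusp.

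The two arcs from the cusp are graphs over $\mu_1$ in the negative quadrant, with slopes less than and greater than $\tau_c$. So they do not meet again. The outer curve is in the positive quadrant at $\tau=-\tau_c$, so it misses the negative quadrant. The curves therefore cut the square into three regions.

Along $x(\tau)$ the gradient of $\det DP$ is $2(\beta,\alpha)+O(\eta)(|\alpha|+|\beta|)\ne0$. By Whitney's criteria \cite{W}, $P$ has a fold where $dP/d\tau\ne0$ and an ordinary cusp where $dP/d\tau$ has a simple zero. Comparing the kernels of $DP$ and $DV$ shows that $V_{11}$ and $V_{22}$ have the sign of $\tau$. So the folds are elementary saddle-nodes whose other eigenvalue has the sign of $\tau$.

At $\mu=\frac12(\eps,\eps)$ there are no equilibria. Crossing the outer curve creates a sink and a saddle. At $\mu=-\frac12(\eps,\eps)$ the equilibria are the continuations of the four of the product system, so this point lies in the third region. The number and types of equilibria are constant in each region. This proves (a), except for the local connections, which come next.

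\subsection{Passage across the strip}\label{sec:strip}

Along an orbit, $\dot V=DV\cdot V$. In $Q$, when one component of $V$ vanishes, its derivative has the sign of the other. So the velocity can enter the two quadrants $V_1V_2>0$ but cannot leave them. A half-orbit that stays in $Q$ is therefore eventually monotone in each coordinate. Hence \emph{every half-orbit in the strip either leaves the strip or converges to an equilibrium.}

Let $\mu\in\Omega_2\cup\Omega_4$ and consider a saddle. By the slopes of its eigenvectors, $V_1V_2>0$ on its unstable branches and $V_1V_2<0$ on its stable branches, as long as they are in $Q$. In particular no branch joins two saddles within $Q$. One unstable branch moves down and to the left. It cannot leave $Q$, so it tends to the sink $p$. The other, which we call \emph{outgoing}, moves up and to the right. It cannot also tend to $p$, so it reaches $\Sigma_1$.

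In $\Omega_2$, call the saddle $t$ and its outgoing branch $D$. There is no source, so both stable branches come from $\Sigma_0$, at points $A<C$. The region that they cut off from the strip flows to $p$. All points of $\Sigma_0$ outside $[A,C]+\Z$ cross the strip.

In $\Omega_4$, let the outgoing branches meet $\Sigma_1$ at $B<D$, and call their saddles $s$ and $t$. The two unstable manifolds, the sink and the segment $[B,D]$ enclose a region which contains one stable branch of each saddle. Backward orbits in this region cannot reach $\Sigma_0$, so they tend to the source $r$. Thus $r$ lies in the region, and the other two stable branches come from $\Sigma_0$, at points $A<C$. The segment $(A,C)$ flows to $p$, the segment $(B,D)$ comes from $r$, and $(C,A+1)$ crosses the strip to $(D,B+1)$. These are the local connections of the product system. The region lies to the right of the unstable manifold of $t$ and to the left of that of $s$, so monotonicity of the stable branches gives $t_1<r_1<s_1$.

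In both cases $A$ enters $Q$ through the bottom and $C$ through the left side. The one-way lines of Section~\ref{sec:box} then give
\begin{equation}\label{eq:AC}
C<\tfrac18,\qquad A+1>\tfrac38,\qquad D<C+1 .
\end{equation}
The last inequality holds because $x_1<-\eta$ at the point $C$, whereas $x_1>-\eta$ at $D$.

We also need a bound on slopes. Suppose that $V_{22}-V_{11}\ge\lambda>0$ on an arc of a branch that starts at the saddle and lies in $Q$. Then on that arc
\begin{equation}\label{eq:slope}
|dx_1/dx_2|\le\delta/\lambda\quad\text{(unstable branch)},\qquad
|dx_2/dx_1|\le\delta/\lambda\quad\text{(stable branch)}.
\end{equation}
Indeed, on an unstable branch $q=V_1/V_2>0$ has a finite limit at the saddle and satisfies $\dot q=V_{12}-(V_{22}-V_{11})q-V_{21}q^2\le\delta-\lambda q$. On a stable branch, $q=-V_2/V_1$ satisfies the same inequality in backward time.

\subsection{Poincar\'e and Cherry flows}\label{sec:circlemap}

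Let $\mu$ lie in $\Omega_0$, in $\Omega_2$ or on the outer curve. Modulo $1$, at most one point of $\Sigma_1$ tends to an equilibrium in backward time within the strip, since the saddle-node on the outer curve emits only one orbit. All other points flow back to $\Sigma_0$, by a strictly increasing map that is continuous in $(z,\mu)$. Its inverse extends uniquely to a non-decreasing map
$$f:\R\to\R,\qquad f(z+1)=f(z)+1,$$
and by monotonicity $f$ is continuous in $(z,\mu)$. In $\Omega_0$ all orbits cross the strip, so $f$ is a $C^2$ diffeomorphism and the flow is a Poincar\'e flow. In $\Omega_2$, $f$ is the return map completed by the value $D$ on the gap $[A,C]$, so the flow is a Cherry flow.

We use the following standard facts about continuous non-decreasing maps of degree one. (See \cite[Chapters 11, 12]{KH} for homeomorphisms; the Poincar\'e theory is the same in the presence of flat intervals, cf.~\cite{B}.) There is a rotation number $\rho$, depending continuously and monotonically on $f$, with $|f^n(z)-z-n\rho|\le1$. The function
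\begin{equation}\label{eq:phi}
\varphi(z)=f^n(z)-z-m
\end{equation}
has a zero if $\rho=m/n$, and otherwise has everywhere the sign of $\rho-m/n$. If $\rho$ is irrational, then $h\circ f=h+\rho$ for a continuous non-decreasing $h$ of degree one. By Denjoy's theorem, $h$ is a homeomorphism if $f$ is a $C^2$ diffeomorphism.

Thus every unbounded half-orbit has direction $\pm(1-\rho,\rho)$. All but countably many points of $\Sigma_1$ have unbounded backward orbits. Both coordinates are bounded above on these, so $0\le\rho\le1$.

For monotonicity we use the turning argument of \cite{BM}. The derivative of $V$ in the parameter direction $(-1,1)$ is $(-a_1,a_2)$, where $a_j=\partial v_j/\partial\mu_j+O(\delta)$. Each $a_j$ is bounded below by a positive constant and equals $1+O(x_j^2+\delta)$. So for $|x_j|\le L_j/2$,
$$a_2V_1+a_1V_2=\mu_1+\mu_2+a_2u_1+a_1u_2+O(\delta+|\mu||x|^2),$$
which is positive if $\mu_1+\mu_2\ge K\delta$. Then $V$ turns anticlockwise at every point, so $f$ increases and $\rho$ does not decrease.

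This proves (b), except that $\rho$ takes every value in $[0,1]$. That follows from (c), since the two ends of the outer curve lie in the two sets named there.

\subsection{Invariant circles and the basic tartan}\label{sec:tartan}

Let
$$W_j=\{\mu:\ R\ge K\delta,\ \mu_j\le-2k\delta R\}.$$
These sets contain those of (c). In $W_1$, inequality \eqref{eq:key} gives $\dot y<0$ wherever $y^2<\delta R$. So $\{x_1\ge-\eta,\ y\le0\}$ is an attracting annulus and $\{y\ge0,\ x_1\le\eta\}$ is a repelling one. In particular $x_1$ is bounded on every orbit, so $\rho=1$ wherever $\rho$ is defined. An annulus without equilibria contains a periodic orbit of type $(0,1)$, by the Poincar\'e--Bendixson theorem.

At an equilibrium, $|y|\ge\sqrt{\delta R}\ge\sqrt K\delta$ and $x_1=y+O(\delta)$. So $x_1$ and $V_{11}$ have the sign of $y$. As $V_{11}<0$ at a sink and $V_{11}>0$ at a source, the sink lies in the attracting annulus and the source in the repelling one. By the Poincar\'e--Hopf theorem each annulus contains as many saddles as nodes. The corresponding statements hold in $W_2$.

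\smallskip
\emph{Between the sne curves.} Let $\mu\in\Omega_2\cap W_1$. Then $\mu\notin W_2$, because $\rho=1$, and so $\mu_1=-R^2$ by \eqref{eq:apriori}. Put $\theta=1/(2\sqrt k)$. By \eqref{eq:key}, $\dot y<0$ for $|y|\le\theta R$, so $t$ and the whole of $D$ lie in $y<-\theta R$. At $t$ we have $V_{11}\le-\theta R$ and $V_{11}V_{22}<\delta^2$, whence $t_2\ge-O(\delta)$.

Follow $A$ backwards from $t$, to the right and down, for as long as $y\le-\theta R$ and $x_2\ge-\theta R/4$. On this arc $|x|=O(R)$ and $V_{22}-V_{11}\ge\theta R$, so by \eqref{eq:slope} $x_2$ changes by only $O(\delta)$. Since $A$ leaves $Q$, it must therefore reach $y>-\theta R$, and it stays there at all earlier times. With \eqref{eq:AC} this gives
\begin{equation}\label{eq:cherry}
A+1<D<C+1 ,
\end{equation}
that is, $D\to p_{01}$. In the same way $A<D<C$ in $\Omega_2\cap W_2$. This proves (c) in $\Omega_0$ and $\Omega_2$. In $\Omega_4$ it will follow from (d).

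\smallskip
\emph{Inside the cusped curve.} Let $\mu\in\Omega_4$ with $R\ge K\delta$. It is enough to show that
\begin{equation}\label{eq:goal}
B<C\qquad\text{and}\qquad A+1<D .
\end{equation}
Indeed $D<B+1$ and $C<A+1$, so \eqref{eq:goal} implies $A<B<C<A+1<D<C+1$. By Section~\ref{sec:strip} this gives the connections \eqref{eq:tartan}, and shows that all other orbits run from the source to the sink.

By \eqref{eq:apriori} we may assume $\mu_2=-R^2$, exchanging the indices if necessary. Then $\mu\in W_2$, and the two horizontal annuli contain one saddle each. The attracting one contains the lower saddle $s$ and its branch $B$. The repelling one contains $t$ and its branch $C$. Hence $s_2<0<t_2$ and $B<C$. If $\mu\in W_1$ as well, the vertical annuli give $A+1<D$ in the same way.

If $\mu\notin W_1$, then $\mu_1=O(\delta R)$. By \eqref{eq:box} the equilibria have $x_1=O(\sqrt{\delta R})$ and $\frac34R\le|x_2|\le\frac32R$. On the segment from $s$ to $t$ we have $V_{11}=O(\sqrt{\delta R})$ and $V_{12}\asymp\delta$, and $V_1$ vanishes at both ends. Therefore
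\begin{equation}\label{eq:sep}
s_1-t_1\asymp\sqrt{\delta R}\ge\sqrt K\,\delta .
\end{equation}
Follow $D$ from $t$ for as long as $|y-t_1|\le\sqrt{\delta R}$ and $x_2\le L_2-2R$. Up to $x_2=2R$ we have $V_{22}-V_{11}\ge R$, so $y=t_1+O(\delta)$ by \eqref{eq:slope}. From there on $u_2\ge3R^2$ and $x_1=O(\sqrt w)$, so $V_2\ge w/3$. Also $\dot y=O(\delta R\psi)$ by \eqref{eq:key}. So by \eqref{eq:int} the further change in $y$ is at most
$$O(\delta R)\oint\frac{\psi\,dx_2}{w}=O(\delta).$$
Thus the bound on $|y-t_1|$ is never attained, and $D$ reaches the level $x_2=L_2-2R$ at $x_1=t_1+O(\delta)$. By \eqref{eq:sep} this is less than $s_1$. The branch $A_{01}$ crosses that level at $x_1>s_1$ and lies below it at all earlier times. It cannot cross $D$, so it meets $\Sigma_1$ to the right of $D$. Hence $A+1<D$, which proves (d).

\subsection{Heteroclinic connections}\label{sec:hetero}

The numbers $A,B,C,D$ depend continuously on $\mu\in\Omega_4$. At the cusp three equilibria merge into one with positive trace, so they are $r$, $s$ and $t$. Local strong unstable manifolds depend continuously on the vector field and the equilibrium \cite{HPS}. So the outgoing branches of $s$ and $t$ both converge to the branch of the strong unstable manifold of the degenerate equilibrium that moves up and to the right. This branch moves away from the only other equilibrium $p$, and so meets $\Sigma_1$, at $z_c$ say. Thus $B,D\to z_c$ at the cusp.

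By \eqref{eq:AC}, near the cusp we have $B>C$ if $z_c>\frac18$, and $D<A+1$ if $z_c<\frac38$. At least one of these applies. In the set of (d) the opposite inequalities \eqref{eq:goal} hold. So every path from the cusp to that set meets $B=C$ or $D=A+1$, which are the connections $B\to C_{10}$ and $D\to A_{01}$.

For a symmetric family the cusp has $\mu_1=\mu_2$, and the strong unstable manifold lies in the line $x_1=x_2$. So $z_c=\frac14$, and every path meets both connections. This persists for nearby families, because the cusp and $z_c$ vary continuously with the family.

The two arcs of the cusped curve of a symmetric family are mirror images, so the line $\mu_1=\mu_2$ provides one such path. On it the symmetry exchanges the two connections, so they occur together, at a point with $R<K\delta$. The saddles there are mirror images of each other, so they are zeros of
$$\frac{V_1-V_2}{x_1-x_2}=x_1+x_2-\delta_1+O(K^2\delta^2).$$
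Their trace is therefore $2\delta_1+O(K^2\delta^2)>0$. This proves (e).

The cusp has $|\mu|\asymp\delta^2$, so the order of the threshold in (d) cannot be improved. In the symmetric case, taking paths close to either arc shows that each heteroclinic set reaches both arcs. Generically it does so at the $E$ and $S$ points of \cite{BM}.

\section{Consequences for attractors}

In $\Omega_0$ the sign of the coupling makes no difference. If $\rho$ is irrational, Denjoy's theorem makes the flow quasiperiodic on the whole torus. If $\rho=m/n$ in lowest terms, every orbit tends to a periodic orbit of type $(n-m,m)$. When the function $\varphi$ of \eqref{eq:phi} changes sign, there is a periodic attractor and $\rho$ is locally constant. Otherwise every zero of $\varphi$ is an extremum, so there is an snp. In particular there is an snp on the boundary of each mode-locking region.

\subsection{Mutually excitatory case}

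There is a sink throughout $\Omega_2$ and $\Omega_4$. To prove (f), take a path in $\Omega_2$ from $W_2$ to $W_1$ and a fraction $0<m/n<1$ in lowest terms. Then $\varphi$ is negative everywhere at the start of the path and positive everywhere at the end.

So $\varphi(A)=0$ somewhere on the path. There $A$ has least period $n$ on the circle. No other point of its orbit lies in $[A,C]$, because it would have the same image as $A$. Hence the branch $D$ arrives at a translate of $A$, and this is a homoclinic connection of type $(n-m,m)$. The same argument applies to $C$.

Now suppose that the saddle has negative trace along the path. By Liouville's formula, outside the gap $f'$ is a bounded factor times the exponential of the time integral of $\operatorname{div}V$ across the strip. As $z$ approaches the gap, the time spent near the saddle tends to infinity and the rest stays bounded, so $f'(z)\to0$. Thus $f$ is $C^1$, with $f'=0$ on $[A,C]$.

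Consider the last point of the path at which $\max\varphi\le0$. There $\max\varphi=0$, so $(f^n)'=1$ at every zero of $\varphi$. The orbit of a zero therefore avoids $[A,C]$, and is an snp of the flow. Choose a neighbourhood $U$ of the zeros in the circle, made of finitely many closed arcs, whose points all cross the strip $n$ times. For nearby parameters they still do, and $\varphi<0$ outside the interior of $U$. A little further along the path, $\varphi(z)>0$ for some $z\in U$, while $\varphi(z')<0$ at the upper end $z'$ of the same arc. So $f^n-m$ maps $[z,z']$ into its interior. This gives a periodic attractor coexisting with the sink, and it is an open condition on $\mu$.

The first point of the path at which $\min\varphi\ge0$ gives a second snp and a periodic attractor in the same way. It is a different parameter value, since $\varphi$ is never constant.

For $m/n=1$, \eqref{eq:cherry} gives $\varphi(A)>0$ at the end of the path, so the arguments for $A$ and $\max\varphi$ apply. For $m/n=0$ we have $\varphi(C)<0$ at the start, so those for $C$ and $\min\varphi$ apply. This proves (f). Because the path is arbitrary, the sets of coexistence stretch right across the zone of negative trace that adjoins the outer curve. They are the ``horns'' of \cite{BM}.

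\subsection{Mutually inhibitory case}

The attractors are now the repellors of the excitatory case, so we keep the same notation and follow orbits backwards. In $\Omega_2$ every orbit, apart from the equilibria and the two unstable branches, gives an infinite backward orbit of $f$. If $\rho$ is rational, this converges to a periodic orbit of $f$, which is a periodic orbit or a homoclinic loop of the flow.

If $\rho$ is irrational, the semiconjugacy $h$ is constant on $[A,C]$ and on all its preimages. The values of $h$ on these intervals are dense in the circle. So the points near which $h$ is not constant form a Cantor set $\Lambda$. Along any backward orbit the values of $h$ are dense and distinct. The orbit therefore accumulates at every point of $\Lambda$ and visits each complementary interval at most once, so its limit set is $\Lambda$. This is the cantorus, which repels in the excitatory case and attracts in the inhibitory one. It proves (g) and completes the proof of the theorem.

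In $\Omega_4$ the source becomes a sink. It is stated in \cite[Section 5.2]{BM} that this sink attracts almost every orbit. By (d) that is true for $|\mu|\ge K^2\delta^2$, but it can fail near the cusp. At the cusp of a symmetric excitatory family, the point $z_c$ flows along the diagonal to $p_{11}$. For nearby $\mu\in\Omega_4$ the whole segment $[B,D]$ follows it. So the orbits that come from equilibria meet the transversal only close to the diagonal. After time reversal, the sink therefore coexists with an open set of orbits that never stop spiking.

\section{Conclusion}

The structure found by Baesens and MacKay in the mutualistic case follows from cooperativity in a fixed box, the circle map $f$ and the inequality \eqref{eq:key}. The proof also shows that all saddle connections in $\Omega_2$ and $\Omega_4$ occur within $O(\delta^2)$ of the origin of the parameter plane. It leaves open how the heteroclinic sets are arranged there, and in particular the conjecture at the end of \cite[Section 4.4]{BM}.

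\section*{Appendix: Smoothness of the invariant circles}

Let $\nu=-\mu_1$ and $\omega=\delta+\nu^{3/2}$. We show that the circles of type $(0,1)$ are unique and $C^1$ if $\nu\ge K\delta$ and $\mu_2\ge\mu_1+K\omega$. This is the cone argument of \cite[Appendix D]{BM}, with its two cases merged. The term $\nu^{3/2}$ accounts for the cubic terms, which are neglected there.

The set $|v_1|\le2\delta$ consists of two vertical bands, one in each annulus of Section~\ref{sec:tartan}. Outside them $\dot x_1$ has the sign of $v_1$, so they contain the maximal invariant sets of the annuli. We treat the left band, where $\sqrt\nu\,V_{11}=-2\nu+O(\omega)$. The right one is handled by reversing time.

Put $\sigma=\max(\nu-\mu_2,0)\le2\nu$, and now let $w=v_2+\sigma\ge u_2+\nu$. Since $|w'|\le2\sqrt{u_2}+O(u_2)$, we have $\sqrt\nu\,|w'|/w\le1+O(\sqrt\nu)$. Hence $\sqrt\nu\,|V_{22}-w'V_2/w|\le\sigma+O(\omega)$. For a tangent vector $\xi$ carried by the flow, $q=w\xi_1/(\sqrt\nu\,\xi_2)$ satisfies
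$$\sqrt\nu\,\dot q=wV_{12}-\lambda q-\frac{\nu}{w}V_{21}q^2,\qquad
\lambda=\sqrt\nu\Big(V_{22}-\frac{w'V_2}{w}-V_{11}\Big)\ge2\nu-\sigma-O(\omega)\ge\frac{K\delta}2 .$$
The other two coefficients are $O(\delta)$. So the cone $|q|\le1$ is forward invariant, and solutions $q$ in it approach each other exponentially. Outside the cone, $\dot\xi_1/\xi_1=V_{11}+O(\delta/\sqrt\nu)\le-\sqrt\nu$.

The forward images of the band are therefore nested annuli, bounded by graphs over $x_2$ with tangents in the cone. A horizontal segment across the image at time $T$ has its tangents outside the cone at all earlier times, so its length is $O(e^{-\sqrt\nu\,T})$. Hence the annuli shrink to a single graph. The slope at a point of a boundary graph is determined, up to an exponentially small error, by a long finite stretch of its past orbit. So the slopes also converge uniformly, and the limit graph is $C^1$.

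\begin{thebibliography}{PDRDM}
\bibitem[APS]{APS} Ashwin P, Postlethwaite C, Sieber J, Local interaction of two systems with saddle-node bifurcations: mutualistic and mixed cases, arXiv:2605.03557 (2026)
\bibitem[BGKM]{BGKM} Baesens C, Guckenheimer J, Kim S, MacKay RS, Three coupled oscillators: mode-locking, global bifurcations and toroidal chaos, Physica D 49 (1991) 387--475
\bibitem[BM]{BM} Baesens C, MacKay RS, Interaction of two systems with saddle-node bifurcations on invariant circles: I. Foundations and the mutualistic case, Nonlinearity 26 (2013) 3043--3076; arXiv:1309.6954
\bibitem[B]{B} Boyd C, On the structure of the family of Cherry fields on the torus, Ergod Theory Dyn Syst 5 (1985) 27--46
\bibitem[F]{F} Fenichel N, Persistence and smoothness of invariant manifolds for flows, Indiana Univ Math J 21 (1971/72) 193--226
\bibitem[H]{H} Hirsch MW, Systems of differential equations which are competitive or cooperative. I: Limit sets, SIAM J Math Anal 13 (1982) 167--179
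\bibitem[HPS]{HPS} Hirsch MW, Pugh CC, Shub M, Invariant manifolds, Lecture Notes in Mathematics 583 (Springer, 1977)
\bibitem[HI]{HI} Hoppensteadt FC, Izhikevich EM, Weakly connected neural networks (Springer, 1997)
\bibitem[KH]{KH} Katok A, Hasselblatt B, Introduction to the modern theory of dynamical systems (Cambridge University Press, 1995)
\bibitem[PDRDM]{PDRDM} Pietras B, Devalle F, Roxin A, Daffertshofer A, Montbri\'o E, Exact firing rate model reveals the differential effects of chemical versus electrical synapses in spiking networks, Phys Rev E 100 (2019) 042412
\bibitem[W]{W} Whitney H, On singularities of mappings of Euclidean spaces. I. Mappings of the plane into the plane, Ann Math 62 (1955) 374--410
\end{thebibliography}
\end{document}
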